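\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Spec{{\rm Spec}}
\def\Proj{{\rm Proj}}
\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}
\def\AP{\overline{AP}_g}
\def\Main{\overline{AP}{}_g^{\,\rm main}}
\def\Vor{\overline{A}{}_g^{\,\rm Vor}}

\begin{document}

\title[On the main component]
{On the main component of the moduli space
\\
of stable semiabelic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14K10, 14D20, 14M25, 52C22}

\begin{abstract}
The second Voronoi compactification of $A_g$
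is the normalization of the main component of
Alexeev's moduli space of stable semiabelic pairs.
We show that this component is not normal for any $g \ge 6$:
different boundary points of the Voronoi compactification
can carry isomorphic pairs.
The branches are counted by means of a multiplication map.
\end{abstract}

\maketitle

\section{Statement and discussion of the results}

This note is about the modular compactification
of the moduli space $A_g$ of principally polarized
abelian varieties of dimension $g$ over $\CC$.
Alexeev~\cite{Al1} embedded $A_g$ as an open subset
into the proper coarse moduli space $\AP$ of
{\em stable semiabelic pairs\/} of degree one.
Such a pair consists of a projective variety $P$,
acted on by a semiabelian variety $G$,
and an ample divisor $\Theta \subset P$ containing no orbit.
The {\em main component\/} $\Main$ is the closure of $A_g$,
with its reduced structure.
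By~\cite[Sec.~5.11]{Al1}, see also~\cite{Br,Ol},
the identity of $A_g$ extends to a morphism
$$
\nu \colon \Vor \ \to \ \Main
$$
from the second Voronoi compactification,
and $\nu$ is the normalization of $\Main$.
The problem we treat is whether $\nu$ is an isomorphism,
that is, whether $\Vor$ itself is a component of $\AP$.
As far as we know, this has remained open since~\cite{Al1}.
Our first result answers it in the negative.
The second one counts the analytic branches of $\Main$
along a large class of boundary strata;
recall that the branches at a point correspond
to its preimages under $\nu$.

\begin{theorem}
\label{maina}
For every $g \ge 6$, the main component $\Main$ has
a point with at least $2^{\lfloor g/6 \rfloor}$ branches.
In particular, $\Main$ is not normal,
and the map $\nu$ is not injective.
\end{theorem}

To describe such points, let $M \cong \ZZ^g$ be a lattice
and $S^2M$ its second symmetric power.
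We regard symmetric bilinear forms on $M$
as homomorphisms $B \colon S^2M \to \RR$.
A positive definite $B$ has a
{\em Delaunay decomposition\/} $\Delta(B)$.
Its cells are the convex hulls of the sets
on which the functions
$$
M \ \to \ \RR,
\qquad
x \ \mapsto \ \tfrac{1}{2} B(x^2) - \ell(x),
\qquad
\ell \in \Hom(M,\RR),
$$
take their minimum.
The decomposition is invariant under translation by $M$,
and the lattice points of a cell $\delta$ are exactly its vertices.
We write $V(\delta)$ for this set.
The forms with a given Delaunay decomposition
make up the relative interior of a rational polyhedral cone,
and these cones define $\Vor$.

\begin{example}
\label{six}
Let $u_1,u_2,u_3$ be the standard basis of $\RR^3$,
and consider the body-centered cubic lattice
$$
N \ := \ \ZZ^3 + \ZZ s,
\qquad
s \ := \ \tfrac{1}{2}(u_1+u_2+u_3).
$$
Let $C$ be the bilinear form on $\RR^3$ with the matrix
$$
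\left(
\begin{array}{ccc}
c_{11} & 0 & 0
\\
0 & c_{22} & c_{23}
\\
0 & c_{32} & c_{33}
\end{array}
\right),
\qquad
c_{11} \ > \ |c_{22}| + |c_{23}| + |c_{32}| + |c_{33}|,
$$
where the five real numbers $c_{ij}$ are linearly independent over $\QQ$.
On $M := N \oplus N$, take the quadratic form
$|x|^2 + |y|^2 + 2 \varepsilon C(x,y)$
with a small $\varepsilon > 0$,
and let $B$ be an integral form with the same
Delaunay decomposition.
Let $D$ be the symmetric bilinear form with
$D((x,y)^2) = 2x_1y_2$.
Then the period matrices
$$
\frac{\log t}{2 \pi i} \, B
\qquad \text{and} \qquad
\frac{\log t}{2 \pi i} \, B \ + \ D
$$
define two families of abelian sixfolds.
For $t \to 0$, they have different limits in the
Voronoi compactification, but their stable limit pairs
are isomorphic. We prove this at the end of Section~2.
\end{example}

\begin{remark}
Theorem~\ref{maina} carries over to the moduli stack:
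if its main component were normal,
then so would be the coarse space $\Main$.
We do not decide the problem for $g \le 5$.
\end{remark}

For the second result, we attach some lattices
to a Delaunay decomposition $\Delta$.
Given a cell $\delta$, let $L(\delta) \subseteq \ZZ^{V(\delta)}$
be the group of affine relations among its vertices.
There is a homomorphism
$$
\rho \colon L(\delta) \ \to \ S^2M,
\qquad
c \ \mapsto \ \frac{1}{2} \sum_{v \in V(\delta)} c_v v^2,
$$
which does not change when $\delta$ is translated.
Let $R(\Delta) \subseteq S^2M$ be the subgroup generated by
all the $\rho(L(\delta))$, let $\overline{R}(\Delta)$ be its
saturation in $S^2M$, and set
\begin{eqnarray*}
K(\Delta)
& := &
\overline{R}(\Delta) / R(\Delta).
\end{eqnarray*}
The stabilizer $\Gamma(\Delta) \subseteq \GL(M)$ of $\Delta$
is finite. It acts on the torus
$O(\Delta) := \Spec(\CC[\overline{R}(\Delta)])$,
and $O(\Delta)/\Gamma(\Delta)$ is the stratum of $\Vor$
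belonging to~$\Delta$.

Each cell $\delta$ also gives a torus quotient.
The Laurent polynomials with support $V(\delta)$,
taken up to scalars and up to rescaling of the variables,
are parametrized by $Y(\delta) := \Spec(\CC[L(\delta)])$.
If $\delta_1, \ldots, \delta_n$ represent the maximal
cells modulo $M$, then $\rho$ defines a multiplication map
$$
\mu \colon
\CC[L(\delta_1)] \otimes \ldots \otimes \CC[L(\delta_n)]
\ \to \
\CC[\overline{R}(\Delta)].
$$
It is the comorphism of a map
$\kappa \colon O(\Delta) \to Y(\delta_1) \times \ldots \times Y(\delta_n)$,
whose image is $Z(\Delta) := \Spec(\CC[R(\Delta)])$.
We compare $\kappa$ with $\nu$:
$$
\xymatrix{
O(\Delta)
\ar[rr]^{\kappa}
\ar[d]
& &
Z(\Delta)
\ar@{-->}[d]
\\
{\Vor}
\ar[rr]_{\nu}
& &
{\Main}
}
$$
Call $\Delta$ {\em spanning\/} if the vertices of every
cell $\delta$ affinely generate the set of lattice points in
the affine hull of $\delta$.

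\begin{theorem}
\label{mainb}
Let $\Delta$ be a spanning Delaunay decomposition.
For $b \in O(\Delta)$, let $[b]$ denote its class in $\Vor$.
\begin{enumerate}
\item
The fibre of $\nu$ through $[b]$ consists of the points $[b']$
with $b' \in O(\Delta)$ and $\kappa(b') = \kappa(b)$.
\item
The space $\Main$ has at most $|K(\Delta)|$ branches at $\nu([b])$,
and exactly $|K(\Delta)|$ for general $b$.
Thus, it is unibranch at all points $\nu([b])$
if and only if $\mu$ is surjective.
\end{enumerate}
Moreover, every finite abelian group occurs as $K(\Delta)$
for some $g$ and some spanning $\Delta$.
\end{theorem}

\begin{remark}
The formulation in terms of $\kappa$ and $\mu$ follows Arzhantsev and Hausen~\cite{AH}.
They map a torus quotient to a product of two other quotients.
They show that this map is a closed embedding precisely when
certain multiplication maps are surjective,
and they relate its failure to non-normality of the image.
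Here the factors are the quotients $Y(\delta_i)$,
and the non-normal space is $\Main$.

The closest earlier result we know is Alexeev's proof
that $\AP$ has further components~\cite{Al2}.
These arise because the cells of a pair can have more moduli
than the Voronoi stratum provides.
Our phenomenon is the opposite one: the cells forget
a finite part of the periods.
The description of pairs in terms of their cells,
Proposition~\ref{pairs} below, is in essence contained in the
classification in~\cite{Al1}; we give a direct proof.
The new point is that $K(\Delta)$ can be nonzero.
For a non-normal main component in a different
toric moduli problem, see~\cite{CMT}.
\end{remark}

\section{Proof of the results}

We keep the notation of the first section
and begin with the facts on $\Vor$ and $\AP$ that we use.
Fix a basis $e_1, \ldots, e_g$ of $M$ and define
$$
q \colon M \ \to \ S^2M,
\qquad
\sum_i x_ie_i
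\ \mapsto \
\sum_{i<j} x_ix_j \, e_ie_j \ + \ \sum_i \binom{x_i}{2} e_i^2.
$$
Then $q(x+y) = q(x) + q(y) + xy$, and $q(x) - x^2/2$ is linear in $x$.
So we have $\rho(c) = \sum c_v q(v)$,
which shows that $\rho$ takes its values in $S^2M$.
A form annihilates $R(\Delta)$ if and only if its quadratic
function is affine on every $V(\delta)$.
Hence $\overline{R}(\Delta)$ is the lattice orthogonal
to the Voronoi cone of $\Delta$.

The first fact is the usual description of a toroidal
compactification, see~\cite{Na} and~\cite[Ch.~IV]{FC}.
The part of $\Vor$ over the zero-dimensional cusp
is the disjoint union of the strata $O(\Delta)/\Gamma(\Delta)$,
where $\Delta$ runs through the Delaunay decompositions
modulo $\GL(M)$.
Every point of $O(\Delta)$ is the restriction of
a homomorphism $b \colon S^2M \to \CC^*$.
If $B$ is integral with $\Delta(B) = \Delta$, then the
principally polarized abelian variety over $\CC(\!(t))$
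with multiplicative periods $b \cdot t^B$ has the limit $[b]$.
At all other points of $\Vor$, the limiting
semiabelian variety $G$ is not a torus.

The second fact describes the stable limit of this family.
Let $S \subseteq \ZZ \oplus M$ consist of $0$ and
all $(d,x)$ with $d > 0$.
For a cell $\delta$, let $S(\delta)$ be the set of
elements of $S$ in the cone over $\{1\} \times \delta$.
Consider the $(\ZZ \oplus M)$-graded algebra
$$
A(\Delta) \ := \ \bigoplus_{m \in S} \CC \zeta_m,
\qquad
\zeta_m \zeta_{m'} \ := \
\begin{cases}
\zeta_{m+m'} & m,m' \in S(\delta) \text{ for some } \delta,
\\
0 & \text{otherwise}.
\end{cases}
$$
The torus $T := \Spec(\CC[M])$ acts on $\Proj(A(\Delta))$.
The homomorphism $b$ defines an action of $M$
on $A(\Delta)$ and an invariant formal sum:
$$
y *_b \zeta_{(d,x)} \ := \ b(dq(y) + xy) \, \zeta_{(d,x+dy)},
\qquad
\theta_b \ := \ \sum_{x \in M} b(q(x)) \, \zeta_{(1,x)}.
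$$
Let $P(\Delta,b)$ be the quotient $\Proj(A(\Delta))/M$,
together with its $T$-action and the divisor defined by $\theta_b$.
By Mumford's construction, as carried out
in~\cite{AN} and~\cite[Sec.~5.7]{Al1}, this is a
stable semiabelic pair.
After replacing $B$ with a multiple, it is the special
fibre of a family of such pairs over $\CC[[t]]$
whose generic fibre has the periods $b \cdot t^B$.
As $\AP$ is separated, $\nu([b])$ is the
isomorphism class of $P(\Delta,b)$.

Our first step is to see which part of $b$
the pair $P(\Delta,b)$ remembers.

\begin{proposition}
\label{pairs}
Let $\Delta,\Delta'$ be Delaunay decompositions
and $b,b' \colon S^2M \to \CC^*$ homomorphisms.
\begin{enumerate}
\item
If $P(\Delta,b)$ and $P(\Delta',b')$ are isomorphic,
then there is a $\gamma \in \GL(M)$ with
$\gamma \Delta = \Delta'$ such that
$b' \circ \gamma$ and $b$ agree on $R(\Delta)$.
\item
If $\Delta$ is spanning and $b,b'$ agree on $R(\Delta)$,
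then $P(\Delta,b)$ and $P(\Delta,b')$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), note that the open $T$-orbits of $P(\Delta,b)$
correspond to the maximal cells $\delta$ modulo $M$.
Each of them is isomorphic to $T$, and on it the divisor
is given by the Laurent polynomial
$$
\sum_{v \in V(\delta)} b(q(v)) \, \chi^v.
$$
An isomorphism of pairs comes with an automorphism of $T$,
that is, with some $\gamma \in \GL(M)$, and it maps
open orbits to open orbits.
A divisor on $T$ determines its equation up to a unit.
Thus, for every maximal $\delta \in \Delta$, there are $z \in M$,
$a \in \CC^*$ and $t \in T$ such that $\gamma \delta + z$
is a cell of $\Delta'$ and
$$
b'(q(\gamma v + z)) \ = \ a \, \chi^v(t) \, b(q(v))
\qquad
\text{for all } v \in V(\delta).
$$
The first property gives $\gamma \Delta = \Delta'$.
Raising the equations to the powers $c_v$, where $c \in L(\delta)$,
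and multiplying them gives $b'(\gamma \rho(c)) = b(\rho(c))$.

We turn to~(ii). Set $k := b'/b$.
For a cell $\delta$, let $\Lambda(\delta)$ be the intersection
of $\ZZ \oplus M$ with the linear span of $\{1\} \times \delta$.
As $\Delta$ is spanning, $\Lambda(\delta)$ is generated by the
vectors $(1,v)$, where $v \in V(\delta)$,
and the relations among these form $L(\delta)$.
Since $k$ is trivial on $\rho(L(\delta))$, there is a unique
homomorphism
$$
\lambda_\delta \colon \Lambda(\delta) \ \to \ \CC^*,
\qquad
(1,v) \ \mapsto \ k(q(v)).
$$
By uniqueness, $\lambda_\delta$ restricts to $\lambda_\tau$
for every face $\tau$ of $\delta$.
So these homomorphisms fit together to a function
$\lambda \colon S \to \CC^*$, and
$\Phi(\zeta_m) := \lambda(m) \zeta_m$ defines an automorphism
of the graded algebra $A(\Delta)$.
It sends $\theta_b$ to $\theta_{b'}$.

For $y \in M$ and $(d,x) \in \Lambda(\delta)$, we have
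\begin{eqnarray*}
\lambda_{\delta+y}(d,x+dy)
& = &
\lambda_\delta(d,x) \; k(dq(y)+xy).
\end{eqnarray*}
Indeed, both sides are homomorphisms in $(d,x)$,
and they agree on the generators $(1,v)$, because
$q(v+y) = q(v) + q(y) + vy$.
This identity says that
$\Phi(y *_b \zeta_m) = y *_{b'} \Phi(\zeta_m)$.
Hence $\Phi$ descends to a $T$-equivariant
isomorphism of the quotients which respects the divisors.
\end{proof}

It remains to produce spanning decompositions
with $K(\Delta) \ne 0$. We do this on direct sums
$M = M' \oplus M''$, for which we have
\begin{eqnarray*}
S^2M
& = &
S^2M' \ \oplus \ (M' \otimes M'') \ \oplus \ S^2M''.
\end{eqnarray*}
Let $B'$ and $B''$ be positive definite forms on $M'$ and $M''$,
with Delaunay decompositions $\Delta'$ and $\Delta''$.
The Delaunay decomposition $\Delta' \times \Delta''$ of their
orthogonal sum consists of the products $\delta' \times \delta''$.

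\begin{proposition}
\label{product}
If $\Delta'$ and $\Delta''$ are spanning,
then so is $\Delta' \times \Delta''$, and we have
$K(\Delta' \times \Delta'') \cong K(\Delta') \oplus K(\Delta'')$.
\end{proposition}

\begin{proof}
The first assertion is clear.
Fix a vertex $(v_0,w_0)$ of a cell $\delta' \times \delta''$.
The group $L(\delta' \times \delta'')$ is generated
by the relations on $\delta' \times \{w_0\}$,
those on $\{v_0\} \times \delta''$, and the relations
$$
(v,w) + (v_0,w_0) \ = \ (v,w_0) + (v_0,w).
$$
The last ones are mapped by $\rho$ to $(v-v_0) \otimes (w-w_0)$.
For maximal $\delta'$ and $\delta''$, these tensors generate
$M' \otimes M''$.
So $R(\Delta' \times \Delta'')$ is the direct sum of
$R(\Delta')$, $M' \otimes M''$ and $R(\Delta'')$.
\end{proof}

Next we couple the two factors.
Given a bilinear form $C \colon M' \times M'' \to \RR$,
define $B_\varepsilon$ by
\begin{eqnarray*}
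B_\varepsilon((x,y)^2)
& := &
B'(x^2) + B''(y^2) + 2 \varepsilon C(x,y).
\end{eqnarray*}
By a {\em $k$-cycle}, where $k \ge 2$, we mean a set of points
$(v_j,w_j)$, $(v_{j+1},w_j)$, with $j \in \ZZ/k\ZZ$,
such that the $v_j$ are the $k$ vertices of a simplex of $\Delta'$
and the $w_j$ are the $k$ vertices of a simplex of $\Delta''$.
Its {\em tensor\/} is
$$
\sum_{j=1}^k (v_j - v_{j+1}) \otimes w_j
\ = \
\sum_{j=1}^{k-1} (v_j - v_{j+1}) \otimes (w_j - w_k)
\ \in \ M' \otimes M''.
$$
It has rank $k-1$, and its two factor spaces are
the direction spaces of the two simplices.
The link between cycles and matchings in the next statement is
familiar from tropical linear algebra, compare~\cite{DS}.

\begin{proposition}
\label{coupling}
Assume that $\Delta'$ and $\Delta''$ are triangulations
by unimodular simplices.
For small $\varepsilon > 0$, the decomposition
$\Delta := \Delta(B_\varepsilon)$ is spanning and has the
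following properties.
\begin{enumerate}
\item
The group $R(\Delta)$ is generated by the tensors of those cycles
which lie in a cell of $\Delta$.
All these tensors are annihilated by $C$.
\item
If $e$ and $f$ are edge vectors of $\Delta'$ and $\Delta''$
with $C(e,f) = 0$, then $e \otimes f$ belongs to $R(\Delta)$.
\item
If a $k$-cycle lies in a cell of $\Delta$,
then the minimum of $\sum_j C(v_j,w_{\pi(j)})$
over all permutations $\pi$ is attained at least twice.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\varepsilon$, we obtain $\Delta$ by subdividing every
$\delta' \times \delta''$ according to the heights $C(v,w)$.
To see this, let $\delta' \times \delta''$ be maximal,
and let $h$ be the difference of $B_0(z^2)/2$ and
the affine function that agrees with it on the vertices.
At all other $z \in M$, the value $h(z)$ is at least a fixed positive
multiple of $1 + |z|^2$.
Let $\ell$ be the affine function supporting a maximal cell
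of the subdivision.
For small $\varepsilon$, the function $h + \varepsilon (C - \ell)$
is then nonnegative on $M$ and vanishes exactly at the
vertices of that cell.
Modulo $M$, there are only finitely many cells to consider.

So the vertex sets of the cells of $\Delta$ are the nonempty sets
$$
E \ = \
\{(v,w) \in V(\delta') \times V(\delta''); \; C(v,w) = \alpha(v) + \beta(w)\},
$$
where $\alpha$ and $\beta$ are real functions with
$C(v,w) \ge \alpha(v) + \beta(w)$ on all of
$V(\delta') \times V(\delta'')$.
View $E$ as the edge set of a bipartite graph.
For maximal $\delta',\delta''$, unimodularity identifies
$\ZZ \oplus M$ with a saturated sublattice of
$\ZZ^{V(\delta')} \oplus \ZZ^{V(\delta'')}$ in such a way that
the vectors $(1,v,w)$, where $(v,w) \in E$, become the columns
of the incidence matrix of this graph.
The matrix is totally unimodular~\cite[Sec.~19.3]{Sch},
so its columns generate a saturated sublattice.
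Thus, $\Delta$ is spanning.

The integral kernel of the incidence matrix is generated by the
alternating sums over the cycles of the graph.
Applying $\rho$ to such a sum, the terms $v^2$ and $w^2$ cancel,
and we are left with the tensor of the cycle.
It is annihilated by $C$, because $C = \alpha + \beta$ holds on $E$.
This proves~(i).
In the situation of~(ii), the heights are affine on the vertices of
the product of the two edges.
So this parallelogram is a cell, and its tensor is $\pm e \otimes f$.
For~(iii), observe that every sum $\sum_j C(v_j,w_{\pi(j)})$ is at least
$\sum_j \alpha(v_j) + \sum_j \beta(w_j)$,
with equality for the two perfect matchings that make up the cycle.
\end{proof}

\begin{corollary}
\label{torsion}
The Delaunay decomposition $\Delta$ of Example~\ref{six}
is spanning, and we have $K(\Delta) \cong \ZZ/2\ZZ$.
\end{corollary}

\begin{proof}
The vectors
$$
s_1 := s,
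\qquad
s_2 := u_1 - s,
\qquad
s_3 := u_2 - s,
\qquad
s_4 := u_3 - s
$$
generate $N$, sum up to zero and have pairwise negative
scalar products.
So the maximal Delaunay cells of $N$ are the translates of the
unimodular simplices with the vertices
$0$, $s_i$, $s_i+s_j$, $s_i+s_j+s_l$,
where $i,j,l$ are distinct, see~\cite{CS}.
The edge vectors are $\pm u_a$ and $(\pm u_1 \pm u_2 \pm u_3)/2$.
Up to a translation of $\RR^3$, every triangle has the vertices
$$
-u_a/2, \quad p/2, \quad u_a/2,
\qquad \text{where }
p = \pm u_{a'} \pm u_{a''},
\quad
\{a,a',a''\} = \{1,2,3\}.
$$
Its direction plane contains $u_1$ only for $a = 1$.

Proposition~\ref{coupling} applies, so $\Delta$ is spanning.
Since the $c_{ij}$ are independent over $\QQ$,
the rational tensors annihilated by $C$ form the space
$$
W \ := \
\{u_1 \otimes p' + p \otimes u_1; \; p,p' \in \QQ u_2 + \QQ u_3\}.
$$
Consider a $k$-cycle lying in a cell of $\Delta$.
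Its tensor belongs to $W$ and hence has rank at most two.
This gives $k \le 3$.

Suppose $k = 3$. Then both factor spaces contain $u_1$,
and so both triangles have $a = 1$.
Translating the triangles changes all sums in
Proposition~\ref{coupling}~(iii) by the same constant.
So we may take their vertices to be
$-u_1/2, \, p/2, \, u_1/2$ and $-u_1/2, \, p'/2, \, u_1/2$,
where $p$ and $p'$ are of the form $\pm u_2 \pm u_3$.
The values of $4C$ on these vertices are
$$
\left(
\begin{array}{ccc}
c_{11} & 0 & -c_{11}
\\
0 & c' & 0
\\
-c_{11} & 0 & c_{11}
\end{array}
\right),
\qquad
c' \ := \ C(p,p') \ < \ c_{11}.
$$
The six permutations give the sums
$$
c' - 2c_{11}, \quad
-c_{11}, \quad -c_{11}, \quad
c_{11}, \quad c_{11}, \quad
c' + 2c_{11}.
$$
The first one is strictly smaller than the others,
which contradicts Proposition~\ref{coupling}~(iii).

Thus, $k = 2$, and the tensor is a product $e \otimes f \in W$
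of two edge vectors.
One of them is $\pm u_1$, and the other lies in
$\QQ u_2 + \QQ u_3$ and so is $\pm u_2$ or $\pm u_3$.
Together with Proposition~\ref{coupling}~(ii), this shows that
$R(\Delta)$ has the basis
$$
u_1 \otimes u_2, \qquad
u_1 \otimes u_3, \qquad
u_2 \otimes u_1, \qquad
u_3 \otimes u_1.
$$
Consequently, $\overline{R}(\Delta)$ equals $W \cap (N \otimes N)$.
This lattice contains the element
$$
\omega
\ := \
u_1 \otimes s - s \otimes u_1
\ = \
\tfrac{1}{2}
(u_1 \otimes u_2 + u_1 \otimes u_3 - u_2 \otimes u_1 - u_3 \otimes u_1),
$$
which is not in $R(\Delta)$.

Finally, the dual lattice of $N$ consists of the integral vectors
with even coordinate sum.
Pairing an element $u_1 \otimes p' + p \otimes u_1$ of
$\overline{R}(\Delta)$ with
$$
(1,1,0) \otimes (0,1,\pm 1),
\qquad
(0,1,\pm 1) \otimes (1,1,0),
\qquad
(1,1,0) \otimes (1,1,0)
$$
shows that $p'_2 \pm p'_3$, $p_2 \pm p_3$ and $p_2 + p'_2$ are integers.
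So the four coordinates lie all in $\ZZ$ or all in $\frac{1}{2} + \ZZ$,
and $R(\Delta)$ has index two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainb}]
The equation $\kappa(b') = \kappa(b)$ means that $b'$ and $b$
agree on $R(\Delta)$.
In this case, Proposition~\ref{pairs}~(ii) gives
$\nu([b']) = \nu([b])$.
Conversely, consider any point in the fibre of $\nu$ through $[b]$.
The group of its pair is a torus, so the point lies in some
stratum $O(\Delta')/\Gamma(\Delta')$.
By Proposition~\ref{pairs}~(i), it has a representative
$b' \in O(\Delta)$ which agrees with $b$ on $R(\Delta)$.
This proves~(i).

The kernel of $\kappa$ is $H := \Hom(K(\Delta),\CC^*)$.
By~(i), the fibre through $[b]$ consists of the points $[bh]$,
where $h \in H$.
For $h \ne h'$ in $H$ and $\gamma \in \Gamma(\Delta)$,
the equation $\gamma(bh) = bh'$ defines a closed set of points
$b \in O(\Delta)$.
This set misses $b = h^{-1}$, because $\gamma$ fixes the unit element.
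As $O(\Delta)$ is irreducible and $\Gamma(\Delta)$ is finite,
the points $[bh]$ are pairwise different for general $b$.
The image of $\mu$ is $\CC[R(\Delta)]$, so $\mu$ is surjective
if and only if $K(\Delta)$ vanishes.
This proves~(ii).

For the last assertion, Proposition~\ref{product} allows us
to consider only a cyclic group of order $r \ge 2$.
Let $m := \binom{3r}{r} + 1$, and define a linear map
$\iota \colon \QQ^{3r} \to \QQ^m$ by sending
$(\lambda_1, \ldots, \lambda_{3r})$ to the list of all sums of $r$
of the $\lambda_i$ with distinct indices, followed by the sum of all of them.
This map is injective. Its image $W$ satisfies
\begin{eqnarray*}
\iota^{-1}(W \cap \ZZ^m)
& = &
\ZZ^{3r} + \ZZ \cdot (1/r, \ldots, 1/r),
\end{eqnarray*}
because integrality of the sums forces all $\lambda_i - \lambda_j$
and all $r\lambda_i$ to be integers.

Take $M' := \ZZ^m$ with the form
$\sum x_i^2 + \sum_{i<j} (x_i-x_j)^2$, and $M'' := \ZZ$.
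Then $\Delta'$ is the standard triangulation by unimodular simplices.
Its edge vectors are, up to sign, all nonzero vectors with
entries in $\{0,1\}$.
Choose $C(x,y) := y \, c(x)$, where $c$ is a real linear form
whose kernel in $\QQ^m$ is $W$.
As $\Delta''$ is one-dimensional, there are only $2$-cycles.
By Proposition~\ref{coupling}, the group $R(\Delta)$ is
generated by the $0/1$-vectors in $W$.
These include the images of the unit vectors of $\QQ^{3r}$.

Now suppose that $\iota(\lambda)$ is a $0/1$-vector and that
$\lambda$ is not integral.
Then all $\lambda_i$ are nonzero multiples of $1/r$.
The $r$ smallest ones have a nonnegative sum, so
the largest of these is at least $1/r$.
The same bound holds for the remaining $2r$ entries,
and the total sum is at least two, a contradiction.
We conclude $R(\Delta) = \iota(\ZZ^{3r})$ and
$K(\Delta) \cong \ZZ/r\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maina}]
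Write $g = 6n + n'$ with $0 \le n' < 6$.
Let $\Delta$ be the product of $n$ copies of the
decomposition of Example~\ref{six} and $n'$ copies of the
decomposition of $\RR$ into unit intervals.
By Corollary~\ref{torsion} and Proposition~\ref{product},
it is spanning with $K(\Delta) \cong (\ZZ/2\ZZ)^n$.
Theorem~\ref{mainb}~(ii) then provides a point with $2^n$ branches.

The two families of Example~\ref{six} have the limits
$[1]$ and $[b]$, where $b := \exp(2\pi i D)$.
This homomorphism is trivial on the basis of $R(\Delta)$
found in the proof of Corollary~\ref{torsion},
and it satisfies $b(\omega) = -1$.
So the two limit pairs are isomorphic by Proposition~\ref{pairs}~(ii).
On the other hand, $\Gamma(\Delta)$ fixes the unit element
of $O(\Delta)$, and hence $[1]$ and $[b]$ are different.
\end{proof}

\end{document}
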